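\documentclass[10pt,journal,a4paper,oneside,onecolumn]{IEEEtran}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{df}{Definition}
\newtheorem{rem}{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\ee}{\boldsymbol{e}}
\newcommand{\rr}{\boldsymbol{r}}
\newcommand{\xx}{\boldsymbol{x}}
\newcommand{\yy}{\boldsymbol{y}}
\newcommand{\DD}{\boldsymbol{D}}
\newcommand{\XX}{\boldsymbol{X}}
\newcommand{\YY}{\boldsymbol{Y}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\e}{\varepsilon}
\newcommand{\Error}{\mathrm{Error}}
\newcommand{\done}{\hfill$\blacksquare$}
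\allowdisplaybreaks

\title{Construction of Slepian-Wolf Source Code and Channel Code\\
with Polynomial-Time Worst-Case Decoding\\
for All Algebraic Correlations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper proves a Slepian-Wolf coding theorem whose decoder runs in polynomial time and succeeds on every admissible pair of sequences, typical or not. Source symbols are vectors over a large fixed field, and the side information confines each of them to one of several arbitrary algebraic sets of bounded degree. The dimension of that set may change from symbol to symbol and is unknown to both terminals. We construct a single matrix whose first $l$ rows determine the source sequence, up to an efficiently computable list of size $n^{o(1)}$, whenever the $n$ dimensions add up to at most $l-\e n$. This matches the counting bound. As consequences, we obtain universal source codes whose list error probability is at most twice that of the best code of slightly lower rate, and explicit channel codes that are efficiently list decodable up to capacity for every algebraic model of additive errors.
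\end{abstract}

\section{Introduction}

This paper is concerned with the decoding operation of Slepian-Wolf source coding \cite{SW73}. The encoder sends a syndrome $A\xx$, and the decoder looks for $\xx$ in a set $\G$ specified by its side information. Linear maps are sufficient for this purpose \cite{CSI82}. Muramatsu and Miyake \cite{MM10} isolated the reason as a hash property, under which about $\log|\G|$ bits are enough whatever the set $\G$ is, and they based source codes and broadcast channel codes on it. Their decoders search a coset of $A$, and they left the efficient implementation of this search open.

When only typical sequences have to be recovered, the search can be avoided by concatenation \cite{F66}, polarization \cite{A10}, or spatial coupling \cite{KRU13}. These methods rely on the uncertainty being spread evenly along the sequence. Finding \emph{all} members of $\G$ in a coset is a harder problem. It is the problem faced by a code for individual sequences \cite{OV03}, and its channel counterpart is list decoding up to capacity.

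Efficient solutions at the optimal rate are known mainly in two situations. If $\G$ is an affine space, Gaussian elimination suffices. If every symbol is either known up to a few candidates or unknown, one can use the list-recoverable codes of \cite{GR08}\cite{GW13}\cite{K15}\cite{HRW20}. Reed-Solomon codes were recently shown to be efficiently list decodable up to capacity as well \cite{BCPZZ}\cite{J26}\cite{HKS26}; see \cite{HYP26}\cite{AG26} for multiplicity and algebraic geometry codes. The difficulty lies in symbols that are partly known, in a nonlinear way and to an extent chosen by an adversary. Suppose that each of $n$ symbols has $s$ coordinates and that $t$ degrees of freedom remain in total. Multilevel concatenation \cite{GR09} must reserve $\min\{n,t/j\}$ checks for its $j$-th level, and these add up to about $t[1+\ln(sn/t)]$ for $t\geq n$. For errors measured by matrix rank, the codes of \cite{GWX16} reach the optimal rate when the matrices are very far from square. For binary Hamming errors, capacity has been reached in subexponential time \cite{LDPC26}.

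In this paper, we show that $t+\e n$ checks are enough whenever the partial knowledge is \emph{algebraic of bounded degree}. Nothing else is assumed about it. The matrix is explicit, the field does not grow with $n$, and the same matrix serves all such correlations and all rates (Theorem~\ref{thm:hash}). We apply it to source coding (Theorem~\ref{thm:sw}), to channel coding (Theorem~\ref{thm:channel}), and to several terminals (Theorem~\ref{thm:multi}). As far as we know, no earlier published result covers general algebraic sets.

The proof has two steps. The first step finds a differential equation satisfied by all candidates. It uses the interpolation with hidden derivatives of Brakensiek, Chen, Putterman, Zhang, and Zheng \cite{BCPZZ}, which extends \cite{GS99}, and it assigns multiplicities by reliability as in \cite{KV03}. What we add is a count showing that an algebraic set earns a multiplicity \emph{proportional to its codimension}, with the exact constant (Lemma~\ref{lem:count}). This linearity is why the position of the uncertainty does not matter. The second step solves the equation. The method of \cite{K15} requires a characteristic that grows with $n$. We use its separant argument only to obtain short lists of derivatives at auxiliary points, where the equation is allowed to be singular (Lemma~\ref{lem:probe}). A few further checks taken from \cite{HRW20} then finish the decoding.

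Our results are tight up to $\e$ field symbols per source symbol, and they need a field that is large in terms of $\e$. They do not settle the case of an arbitrary correlation on a small alphabet. In particular, polynomial-time list decoding of binary codes at capacity is not obtained here.

\section{Definitions and Notations}

Sequences of length $n$ are written in boldface. The symbol $\log$ denotes the logarithm to base $2$. The source alphabet is $\X\equiv\F_q^s$, and we identify $\X^n$ with $\F_q^{sn}$. For a matrix $A$ with $sn$ columns, $A_l$ consists of its first $l$ rows, or of all its rows if there are fewer than $l$. Cosets are denoted by
\[
  \C_{A}(\ba)\equiv\{\xx\in\X^n: A\xx=\ba\}.
\]
We call $q$ \emph{$p_0$-admissible} if it is an even power of a prime $p\geq p_0$.

All parameters other than the block length $n$, the number of rows, and the sequences are fixed. This includes $q$. An operation is \emph{efficient} if a deterministic algorithm performs it in time polynomial in $n$.

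\begin{df}
Let $\Delta\geq1$. A set $\cS\subset\X$ is an \emph{$(r,\Delta)$-set} if, for every integer $M\geq0$, the restrictions to $\cS$ of the polynomials in $s$ variables of degree at most $M$ form a vector space of dimension at most $\Delta[M+1]^r$.
\end{df}

\begin{df}
A function $d:\X\to\{0,1,\ldots,s\}$ is a \emph{$\Delta$-algebraic cost} if $\{x: d(x)\leq r\}$ is an $(r,\Delta)$-set for every $r\in\{0,\ldots,s-1\}$.
\end{df}

Thus $d(x)$ is the number of degrees of freedom left in the symbol $x$. A cost is given to an algorithm as a table.

\section{Hash Functions with Efficient Inversion}

\subsection{Basic Properties}

The next lemma shows that $(r,\Delta)$-sets include all algebraic sets of dimension $r$ and bounded degree. It is proved in Appendix~\ref{app:basic}.

\begin{lem}
\label{lem:basic}
\begin{enumerate}
\item Subsets and translates of an $(r,\Delta)$-set are $(r,\Delta)$-sets. The union of an $(r,\Delta)$-set and an $(r,\Delta')$-set is an $(r,\Delta+\Delta')$-set.
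\item The image of a polynomial map $\F_q^r\to\F_q^s$ of degree at most $e$, $e\geq1$, is an $(r,e^r)$-set.
\item Consider an algebraic set in affine $s$-space over $\overline{\F}_q$ whose irreducible components have dimensions at most $r$ and degrees summing to at most $\Delta$. Its points in $\F_q^s$ form an $(r,\Delta)$-set.
\end{enumerate}
\end{lem}

For example, let $\X$ be the space of $a\times a'$ matrices. A matrix of rank at most $j$ is described by $j$ spanning rows and the coefficients of the other rows. Hence these matrices form a $(j[a+a'-j],\Delta)$-set, where $\Delta$ depends only on $(a,a')$. Tensors of bounded rank and sums of boundedly many points of a curve are handled in the same way.

\subsection{Main Theorem}

The following theorem is an algorithmic form of the collision-resistance property of \cite{MM10}. Its proof is in Section~\ref{sec:proof-hash}.

\begin{thm}
\label{thm:hash}
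For all integers $s\geq1$, all $\Delta\geq1$, and all $0<\e\leq1$, there is $p_0\geq\Delta^{4/\e}$ with the following property. For every $p_0$-admissible $q$ and all sufficiently large $n$, one can efficiently construct a matrix $A$ over $\F_q$ such that, given any $l$, any vector $\ba$, and any $\Delta$-algebraic costs $d_1,\ldots,d_n$, the set
\begin{equation}
  \Bigl\{\xx\in\C_{A_l}(\ba): \sum_{i=1}^n d_i(x_i)\leq l-\e n\Bigr\}
  \label{eq:list}
\end{equation}
can be listed efficiently. Its size is $n^{o(1)}$, uniformly in $l$, $\ba$, and the costs.
\end{thm}

\begin{rem}
The number of rows cannot be reduced appreciably. Suppose that $\{x:d_i(x)\leq r_i\}$ has at least $q^{r_i}/\Delta$ points for each $i$, and put $t\equiv\sum_ir_i$. Then at least $q^{t-\e n/4}$ sequences have total cost at most $t$. A function, linear or not, that resolves them into lists of size at most $q^{\e n/4}$ must take at least $q^{t-\e n/2}$ values.
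\end{rem}

\section{Slepian-Wolf Source Coding}

Let $\Y$ be a finite alphabet of side information, and let a $\Delta$-algebraic cost $d(\cdot|y)$ be attached to each $y\in\Y$. Put $d(\xx|\yy)\equiv\sum_id(x_i|y_i)$. With the matrix of Theorem~\ref{thm:hash}, we define the encoder and the list decoder as
\begin{align*}
  \varphi_l(\xx)&\equiv A_l\xx
  \\
  \varphi_l^{-1}(\ba|\yy)&\equiv\{\xx'\in\C_{A_l}(\ba): d(\xx'|\yy)\leq l-\e n\}.
\end{align*}
The encoder does not depend on $\Y$ or on $d$.

For a random pair $(\XX,\YY)$, let $\Error(l)$ be the probability that $\XX\notin\varphi_l^{-1}(\varphi_l(\XX)|\YY)$. Let $\Error^*(l)$ be the least such probability among all codes with at most $q^l$ codewords and lists of size at most $q^{\e n/4}$. These competing codes may depend on the source and may have any complexity. Put $D_i\equiv d(X_i|Y_i)$. We call the source \emph{regular} if
\begin{equation}
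  \Pr(\XX=\xx\mid\YY=\yy,\DD=\rr)\leq\Delta^nq^{-\sum_ir_i}
  \label{eq:regular}
\end{equation}
whenever the conditioning event has positive probability. This says that $\XX$ really uses the degrees of freedom counted by $d$. The joint law of $(\YY,\DD)$ is arbitrary. For instance, \eqref{eq:regular} holds, with a suitable $\Delta$ and the cost supplied by the example above, when $\YY$ is independent of $\XX-\YY$ and the matrices $X_i-Y_i$ are independent and uniform given their ranks.

\begin{thm}
\label{thm:sw}
Let $s,\Delta,\e,q$ be as in Theorem~\ref{thm:hash}. For all sufficiently large $n$ and every $l$, the encoder and the decoder are efficient, the lists have size $n^{o(1)}$, and the following statements hold.
\begin{enumerate}
\item Every pair $(\xx,\yy)$ with $d(\xx|\yy)\leq l-\e n$ satisfies $\xx\in\varphi_l^{-1}(\varphi_l(\xx)|\yy)$.
\item Every regular source satisfies
\[
  \Error(l+\lceil2\e n\rceil)\leq2\,\Error^*(l).
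\]
\end{enumerate}
\end{thm}

The second statement shows that the code attains the optimal error exponent, up to a shift of $2\e$ symbols in the rate, for all regular sources at once.

\begin{rem}
If a single output is wanted, append $l'$ uniformly random rows to $A_l$. They separate $\xx$ from the other members of the list except with probability $n^{o(1)}q^{-l'}$.
\end{rem}

Binary sequences are covered when their differences are sparse and have a bounded peak-to-average ratio.

\begin{cor}
\label{cor:binary}
Fix an integer $\sigma\geq1$, a number $0<\rho\leq\sigma$, and $0<\e\leq1$. For all sufficiently large $b$, and then all sufficiently large $n$, a sequence $\xx\in[\{0,1\}^b]^n$ can be efficiently encoded into $[1+\e]\rho n\log b$ bits so that the following holds. Let $\yy$ differ from $\xx$ in at most $\rho n$ bits in all, and in at most $\sigma$ bits of each block. Then a list of size $n^{o(1)}$ containing $\xx$ is efficiently computable from $\yy$ and the codeword. Any code with this guarantee and with lists of size $2^{o(n)}$ needs at least $[1-\e]\rho n\log b$ bits.
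\end{cor}

\section{Channel Coding}

An additive error model is given by a weight $w:\X\to\{0,\ldots,J\}$. The channel adds any $\ee\in\X^n$ with $w(\ee)\equiv\sum_iw(e_i)\leq\rho n$. We call the model \emph{algebraic} if there are integers $0\leq\delta_0\leq\cdots\leq\delta_J\leq s$ such that
\[
  \E_j\equiv\{e\in\X: w(e)\leq j\}
\]
is a $(\delta_j,\Delta)$-set for each $j$. Let $\delta:[0,J]\to[0,s]$ be the least concave function with $\delta(j)\geq\delta_j$ for all $j$. It is nondecreasing.

\begin{thm}
\label{thm:channel}
For all $s$, $\Delta$, and $0<\e\leq1$, there is $p_0$ such that the following holds for every $p_0$-admissible $q$, every algebraic error model, every $\rho\in[0,J]$, and all sufficiently large $n$.
\begin{enumerate}
\item One can efficiently construct a linear code $\C\subset\X^n$ of dimension at least $[s-\delta(\rho)-\e]n$ such that $\{\xx\in\C: w(\yy-\xx)\leq\rho n\}$ has size $n^{o(1)}$ and can be listed efficiently for every $\yy\in\X^n$. In addition, every nonzero codeword has weight greater than $\rho n$.
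\item If $|\E_j|\geq q^{\delta_j}/\Delta$ for all $j$, then every code for which these lists have size at most $q^{\e n/4}$ has at most $q^{[s-\delta(\rho)+\e]n}$ codewords.
\end{enumerate}
\end{thm}

Under the assumption of the second statement, the list-decoding capacity is therefore $s-\delta(\rho)$ symbols per channel use, up to $\e$, and it is attained efficiently. The last sentence of the first statement makes the Gilbert-Varshamov bound explicit for the same models, to the same accuracy.

\section{Construction of Matrix and Decoding Operation}
\label{sec:construction}

\subsection{Function Field and Auxiliary Code}

We use the standard theory of function fields \cite{S09} and two published results.

\begin{lem}[\cite{GSR03}]
\label{lem:tower}
Let $q$ be an even power of an odd prime $p$. Let $K\equiv\F_q(z_0,\ldots,z_h)$, where $z_{i+1}^2=[z_i^2+1]/[2z_i]$, and put $z\equiv z_0$ and $\nu\equiv2^h$. Then $K/\F_q(z)$ is a separable, tamely ramified extension of degree $\nu$. The pole of $z$ is totally ramified, and every other ramified place lies over a zero of $z^5-z$. There are $2[p-1]$ elements $\alpha\in\F_{p^2}$ with $\alpha^5\neq\alpha$ for which the place $z=\alpha$ splits completely.
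\end{lem}

\begin{lem}[{\cite[Theorem A.1]{HRW20}}, case without errors]
\label{lem:hrw}
There is an absolute constant $c\geq1$ with the following property. Fix $0<\gamma<1$, $\ell\geq2$, and an even prime power $q'\geq\ell^{c/\gamma}$. For all sufficiently large $u$, a linear code of length $u$ and rate at least $1-\gamma$ over $\F_{q'}$ can be constructed in deterministic polynomial time such that, for any sets $\T_1,\ldots,\T_u\subset\F_{q'}$ of size at most $\ell$, the codewords in $\T_1\times\cdots\times\T_u$ number $u^{o(1)}$ and can be listed in deterministic polynomial time.
\end{lem}

We refer to the $2[p-1]\nu$ rational places over the elements $\alpha$ as the \emph{split places}. The Hurwitz formula shows that the genus satisfies $g\leq2\nu$. Let $P_\infty$ be the pole of $z$ in $K$. Let $\cL(a)$ be the Riemann-Roch space of $aP_\infty$, and put $R\equiv\bigcup_a\cL(a)$.

The function $z_h$ has a simple pole at $P_\infty$. Hence $K=\F_q(z,z_h)$, and successive elimination gives a plane equation of degree at most $\nu$ in each variable. Bases of $\cL(a)$, field operations, and values and valuations at split places are therefore computable in time polynomial in $\nu$ and the degrees involved \cite{H02}. These computations are deterministic because $q$ is fixed.

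For a split place $P$ and $f\in R$, we define
\begin{align*}
  \partial f&\equiv[z^5-z]\frac{df}{dz}
  \\
  J^m_Pf&\equiv\bigl(f(P),(\partial f)(P),\ldots,(\partial^{m-1}f)(P)\bigr)\in\F_q^m.
\end{align*}
The next lemma is proved in Appendix~\ref{app:derivation}.

\begin{lem}
\label{lem:derivation}
We have $\partial\cL(a)\subset\cL(a+4\nu)$. If $P$ is split, $f\in R$, and $m\leq p$, then $J_P^mf=0$ if and only if $f$ vanishes at $P$ to order at least $m$.
\end{lem}

\subsection{Differential Polynomials}

Let $V_0,V_1,\ldots$ be indeterminates, and give $V_j$ the \emph{weight} $j+1$. For $Q\in R[V_0,V_1,\ldots]$ and $f\in R$, put $Q[f]\equiv Q(f,\partial f,\partial^2f,\ldots)$. We extend the derivation $\partial$ by $\partial V_j\equiv V_{j+1}$, so that $(\partial Q)[f]=\partial(Q[f])$. This operation does not increase the degree in the indeterminates, and it increases the weight by at most one.

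Let $\Pi(v)$ be the number of monomials of weight at most $v$. Let $\Pi_s(v)$ be the number of those that involve none of $V_0,\ldots,V_{s-1}$. For a positive integer $W$, we define
\begin{gather*}
  \eta\equiv\frac{\e}{2s+10},
  \qquad
  \Gamma\equiv\frac{\sqrt{6W}\ln W}{2\pi},
  \qquad
  M\equiv\lfloor[1+\eta]\Gamma\rfloor,
  \\
  m_r\equiv\lfloor[s-r-\eta]\Gamma\rfloor\quad(0\leq r<s),
  \qquad
  m_s\equiv0.
\end{gather*}
Here $M$ will be the degree of the interpolating polynomial, and $m_r$ will be the multiplicity assigned to a symbol of cost $r$. The ratio $m_r/M$ is close to the codimension $s-r$. The following lemma, proved in Appendix~\ref{app:count}, shows that such multiplicities require few linear conditions.

\begin{lem}
\label{lem:count}
If $W$ is sufficiently large in terms of $(s,\Delta,\e)$, then $\eta\Gamma\geq1$, at least $\Pi(W)/2$ monomials have weight at most $W$ and degree at most $M$, and
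\begin{equation}
  \sum_{r=0}^{s-1}\sum_{a=0}^{m_r-1}\Delta[M+1]^r\,\Pi_s(W+a)\leq\frac{\eta\Gamma\,\Pi(W)}2.
  \label{eq:count}
\end{equation}
\end{lem}

\subsection{Matrix}

We fix $W$ as in Lemma~\ref{lem:count} and put
\begin{gather*}
  \gamma\equiv\frac{\e}{8[s+1]},
  \qquad
  N\equiv\left\lceil\frac{c[W+1]}{\gamma}\right\rceil,
  \\
  p_0\equiv1+\max\left\{14W,\ \frac{32}{\e},\ s\Gamma,\ N,\ M\bigl[[2M]^NN\bigr]^W,\ \Delta^{4/\e}\right\}.
\end{gather*}
These numbers depend only on $(s,\Delta,\e)$. Let $q$ be $p_0$-admissible with characteristic $p$, and let $n$ be large. We take the least power of two $\nu$ with $[p-1]\nu\geq n$. Then $\nu\leq2n/[p-1]$, and so
\begin{equation}
  7\nu W\leq n,
  \qquad
  4\nu\leq\frac{\e n}4.
  \label{eq:nu}
\end{equation}
Put $a_0\equiv sn+4\nu$ and $u\equiv\lfloor a_0/N\rfloor+1$. Since $a_0\leq[s+1]n$ and $N\geq2[s+1]$, we have $u\leq n$. There are at least $2n$ split places, so we can fix distinct split places $P_1,\ldots,P_n,P'_1,\ldots,P'_u$.

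Consider the linear map
\[
  \cL(a_0)\ni f\mapsto(J^s_{P_1}f,\ldots,J^s_{P_n}f)\in\X^n.
\]
By Lemma~\ref{lem:derivation}, its kernel is the Riemann-Roch space of a divisor of degree $4\nu\geq2g-1$. The Riemann-Roch theorem then shows that the map is onto. We fix a linear right inverse $\xx\mapsto F_{\xx}$, so that $J^s_{P_i}F_{\xx}=x_i$.

We identify $\F_q^N$ with $\F_{q^N}$ as an $\F_q$-space. By the choice of $N$, Lemma~\ref{lem:hrw} applies with $q'=q^N$ and $\ell=q^{W+1}$. Let $H$ be a parity-check matrix of the resulting code of length $u$. The vector $A\xx$ consists of the following two parts, in this order.
\begin{enumerate}
\item The vector $H(J^N_{P'_1}F_{\xx},\ldots,J^N_{P'_u}F_{\xx})$, written over $\F_q$. For large $n$, its length $n'$ satisfies
\begin{equation}
  n'\leq\gamma uN\leq\gamma[s+1]n+N\leq\frac{\e n}4.
  \label{eq:nprime}
\end{equation}
\item The coordinates of $F_{\xx}$ in a basis of $\cL(a_0)$ whose members have strictly decreasing pole orders at $P_\infty$.
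\end{enumerate}
Both parts are $\F_q$-linear in $\xx$, and $A$ is efficiently computable.

\subsection{Fundamental Lemmas for Decoding}

The decoder rests on two lemmas, which are proved in Appendices~\ref{app:interpolation} and~\ref{app:probe}. The first turns algebraic side information into a differential equation.

\begin{lem}
\label{lem:interpolation}
Let $d_1,\ldots,d_n$ be $\Delta$-algebraic costs, let $t\geq0$, and let $k$ be an integer with $0\leq k\leq sn-t-\e n/2$. One can efficiently find a nonzero $Q\in R[V_0,\ldots,V_{W-1}]$ of degree at most $M$, whose coefficients have pole order $O(n)$, such that $Q[f]=0$ for every $f\in\cL(k)$ satisfying
\begin{equation}
  \sum_{i=1}^nd_i(J^s_{P_i}f)\leq t.
  \label{eq:cost}
\end{equation}
\end{lem}

The second turns this equation into lists that are uniformly small, however unevenly the original uncertainty was distributed.

\begin{lem}
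\label{lem:probe}
Given such a $Q$ and a split place $P$, one can efficiently find a set $\T\subset\F_q^N$ with $|\T|\leq q^{W+1}$ that contains $J^N_Pf$ for every $f\in R$ with $Q[f]=0$.
\end{lem}

\section{Extension to Three or More Terminals}

Let $\kappa$ encoders observe $\xx_1,\ldots,\xx_\kappa\in\X^n$, where $\kappa$ is fixed. For each $j$ and each $(x_1,\ldots,x_{j-1})\in\X^{j-1}$, let $d_j(\cdot|x_1,\ldots,x_{j-1})$ be a $\Delta$-algebraic cost. The $j$-th encoder sends $A_{l_j}\xx_j$.

\begin{thm}
\label{thm:multi}
Let $s,\Delta,\e,q$ be as in Theorem~\ref{thm:hash}, and let $n$ be sufficiently large. From the $\kappa$ codewords, one can efficiently compute a list of size $n^{o(1)}$ that contains $(\xx_1,\ldots,\xx_\kappa)$ whenever
\[
  l_j\geq\sum_{i=1}^nd_j(x_{j,i}|x_{1,i},\ldots,x_{j-1,i})+\e n
  \quad\text{for all } j.
\]
\end{thm}

\begin{rem}
These conditions describe a corner point of the Slepian-Wolf region. The encoders need not know the decoding order. We do not obtain the other points of the dominant face for individual sequences, because an adversary can defeat a fixed time-sharing pattern.
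\end{rem}

\begin{rem}
One sender can also serve many receivers. If it broadcasts the entries of $A\xx$ in order, a receiver with side information $\yy$ and its own cost $d$ can list decode from the first $\lceil d(\xx|\yy)+\e n\rceil$ entries, by Theorem~\ref{thm:sw}.
\end{rem}

\section{Proof of Theorems}

\subsection{Proof of Theorem~\ref{thm:hash}}
\label{sec:proof-hash}

We use $p_0$ and $A$ from Section~\ref{sec:construction}. Put $t\equiv l-\e n$. If $t<0$, the set \eqref{eq:list} is empty, so we assume $t\geq0$. By \eqref{eq:nprime}, the vector $\ba$ contains the whole first part of the syndrome. It also contains the first $l-n'$ coordinates of the second part, or all of them. Let $F_0\in\cL(a_0)$ have these coordinates, followed by zeros, and put $k\equiv a_0-[l-n']$. The pole orders of the basis are distinct, so
\[
  f_{\xx}\equiv F_{\xx}-F_0\in\cL(k)
  \quad\text{for every }\xx\in\C_{A_l}(\ba).
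\]
From \eqref{eq:nu} and \eqref{eq:nprime}, we have
\[
  k=sn+4\nu+n'-t-\e n\leq sn-t-\frac{\e n}2.
\]
If $k<0$, then $F_{\xx}=F_0$ and there is only one candidate to test. We therefore assume $k\geq0$.

First, we define $d'_i(x)\equiv d_i(x+J^s_{P_i}F_0)$. These costs are $\Delta$-algebraic by Lemma~\ref{lem:basic}, and $d'_i(J^s_{P_i}f_{\xx})=d_i(x_i)$. Lemma~\ref{lem:interpolation} gives a nonzero $Q$ with $Q[f_{\xx}]=0$ for all $\xx$ in the set \eqref{eq:list}.

Next, we apply Lemma~\ref{lem:probe} at each $P'_j$ and translate the resulting set by $J^N_{P'_j}F_0$. This gives sets $\T_1,\ldots,\T_u$ of size at most $q^{W+1}$ such that
\[
  \bxi_{\xx}\equiv(J^N_{P'_1}F_{\xx},\ldots,J^N_{P'_u}F_{\xx})\in\T_1\times\cdots\times\T_u
\]
for all these $\xx$. The first part of $\ba$ equals $H\bxi_{\xx}$. We solve for one vector $\bxi^0$ with this syndrome. Then $\bxi_{\xx}-\bxi^0$ is a codeword of the auxiliary code whose $j$-th entry lies in $\T_j-\xi^0_j$. Lemma~\ref{lem:hrw} produces $n^{o(1)}$ candidates for $\bxi_{\xx}$.

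Finally, a nonzero member of $\cL(a_0)$ has at most $a_0<uN$ zeros. By Lemma~\ref{lem:derivation}, each candidate comes from at most one $F\in\cL(a_0)$, which is found by linear algebra. We compute $(J^s_{P_i}F)_{i=1}^n$ and keep it if it belongs to the set \eqref{eq:list}. This lists the whole set, and every step is efficient.
\done

\subsection{Proof of Theorem~\ref{thm:sw}}

The efficiency and the list size follow from Theorem~\ref{thm:hash} with $d_i\equiv d(\cdot|y_i)$. The first statement holds by the definition of the decoder. It implies
\begin{equation}
  \Error(l+\lceil2\e n\rceil)\leq\Pr\Bigl(\sum_iD_i>l+\e n\Bigr).
  \label{eq:upper}
\end{equation}
Now consider any code with at most $q^l$ codewords and lists of size at most $q^{\e n/4}$. For each $\yy$, it succeeds on at most $q^{l+\e n/4}$ sequences. Let $\sum_ir_i>l+\e n$. By \eqref{eq:regular} and $\Delta\leq q^{\e/4}$, its success probability given $\YY=\yy$ and $\DD=\rr$ is at most
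\[
  q^{l+\e n/4}\,q^{\e n/4}\,q^{-l-\e n}=q^{-\e n/2}\leq\frac12.
\]
Hence $\Error^*(l)$ is at least half of the right-hand side of \eqref{eq:upper}.
\done

\subsection{Proof of Corollary~\ref{cor:binary}}

By Bertrand's postulate, there is a prime $p$ with $b\leq q\equiv p^2\leq16b$. We fix distinct $\alpha_1,\ldots,\alpha_b\in\F_q$, put $s\equiv2\sigma$, and define
\[
  \psi(v)\equiv\Bigl(\sum_{i=1}^bv_i\alpha_i^j\Bigr)_{j=0}^{s-1}
  \quad\text{for }v\in\F_q^b.
\]
Any $2\sigma$ columns of this Vandermonde matrix are independent, so $\psi$ is injective on vectors of Hamming weight at most $\sigma$. For $y\in\{0,1\}^b$, let $d(x|y)$ be the weight of the vector $e\in\{0,\pm1\}^b$ of weight at most $\sigma$ with $x=\psi(y)+\psi(e)$, and let $d(x|y)\equiv s$ if there is no such vector. For $r\leq\sigma$, the set $\{x:d(x|y)\leq r\}$ is covered by $3^r$ images of polynomial maps on $\F_q^r$ of degree at most $2\sigma$. For $\sigma<r<s$, it is the same set as for $r=\sigma$. By Lemma~\ref{lem:basic}, the cost is $\Delta$-algebraic with $\Delta\equiv[6\sigma]^\sigma$, which does not depend on $b$.

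We apply Theorem~\ref{thm:sw} to $(\psi(x_i))_{i=1}^n$ with accuracy $\e'\equiv\min\{1,\e\rho/4\}$ and $l\equiv\lceil[\rho+\e']n\rceil$. This is allowed when $b$ is large. Each $x_i$ is then determined by $\psi(x_i)$ and $y_i$. The codeword has $\lceil l\log q\rceil\leq[1+\e]\rho n\log b$ bits for large $b$ and $n$.

Conversely, we distribute $\lfloor\rho n\rfloor$ differences among the blocks, at most $\sigma$ in each. Since $\binom br\geq[b/\sigma]^r$ for $r\leq\sigma$, at least $[b/\sigma]^{\lfloor\rho n\rfloor}$ sequences are compatible with a given $\yy$. This gives the lower bound for large $b$ and $n$.
\done

\subsection{Proof of Theorem~\ref{thm:channel}}

Put $d(e)\equiv\delta_{w(e)}$. The set $\{e:d(e)\leq r\}$ is empty or equals some $\E_j$ with $\delta_j\leq r$, so $d$ is $\Delta$-algebraic. Since $\delta$ is concave and nondecreasing, $w(\ee)\leq\rho n$ implies $\sum_id(e_i)\leq\delta(\rho)n$.

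We apply Theorem~\ref{thm:hash} with accuracy $\e/2$ and $l\equiv\lceil[\delta(\rho)+\e/2]n\rceil$. From $A_l\yy$, it lists all $\ee$ with $w(\ee)\leq\rho n$ and $\yy-\ee\in\ker A_l$. With $\yy=0$, it lists the $n^{o(1)}$ nonzero members of $\ker A_l$ of weight at most $\rho n$. For each of them, we choose one nonzero coordinate over $\F_q$ and require that coordinate to vanish. The resulting subcode $\C$ has dimension at least $sn-l-n^{o(1)}$, which proves the first statement.

For the second statement, we write $\rho=[1-\theta]j+\theta j'$ and $\delta(\rho)=[1-\theta]\delta_j+\theta\delta_{j'}$ with $j\leq j'$ and $\theta\in[0,1]$. We take errors from $\E_{j'}$ in $\lfloor\theta n\rfloor$ fixed positions and from $\E_j$ elsewhere. This gives at least $\Delta^{-n}q^{\delta(\rho)n-s}$ vectors of weight at most $\rho n$. Counting the pairs consisting of a codeword and a received word, we obtain
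\[
  |\C|\,\Delta^{-n}q^{\delta(\rho)n-s}\leq q^{sn}q^{\e n/4}.
\]
The claim follows from $\Delta\leq q^{\e/4}$.
\done

\subsection{Proof of Theorem~\ref{thm:multi}}

We decode in the order $j=1,\ldots,\kappa$. For each candidate $(\xx'_1,\ldots,\xx'_{j-1})$ found so far, we apply Theorem~\ref{thm:hash} to the $j$-th codeword with the costs $d_j(\cdot|x'_{1,i},\ldots,x'_{j-1,i})$. The true sequences survive every stage. Each stage multiplies the number of candidates by $n^{o(1)}$, and $\kappa$ is fixed.
\done

\section{Conclusion}

We constructed an explicit linear hash function that can be inverted in polynomial time, at the optimal rate and in the worst case, on every set described by algebraic side information of bounded degree. It yields Slepian-Wolf codes for individual sequences and capacity-achieving list-decodable channel codes. The key fact is that interpolation with hidden derivatives values an algebraic set in exact proportion to its codimension. The constants are far too large for practice, and the matrices are not sparse. Small characteristic, the non-corner points of the multiterminal region, and arbitrary correlations on a fixed alphabet are not covered by the present argument.

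\appendix

\subsection{Proof of Lemma~\ref{lem:basic}}
\label{app:basic}

The first statement holds because translation preserves degree and a function on a union is determined by its two restrictions. For the second, a polynomial of degree at most $M$ pulls back to a polynomial in $r$ variables of degree at most $eM$. Such polynomials span a space of dimension at most $[eM+1]^r\leq e^r[M+1]^r$.

For the third, we use the following bound \cite{C89}: on an irreducible variety of dimension $r'$ and degree $\Delta'$ over an algebraically closed field, the polynomials of degree at most $M$ span a space of dimension at most $\Delta'\binom{M+r'}{r'}$. We sum this over the components and use $\binom{M+r'}{r'}\leq[M+1]^r$. The rank of the evaluation matrix on the points in $\F_q^s$ is the same over $\F_q$ and over $\overline{\F}_q$.
\done

\subsection{Proof of Lemma~\ref{lem:derivation}}
\label{app:derivation}

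Let $v_P$ denote the valuation at $P$, and let $f\in\cL(a)$. At a place $P\neq P_\infty$, we have $v_P(df)\geq0$. If $P$ is unramified, then $v_P(dz)=0$. If it has ramification index $e>1$, then $v_P(z^5-z)=e$ and, by tameness, $v_P(dz)=e-1$. In both cases $\partial f$ is regular at $P$. At $P_\infty$, the valuations of $z^5-z$ and $dz$ are $-5\nu$ and $-\nu-1$, and that of $df$ is at least $-a-1$. Hence $v_{P_\infty}(\partial f)\geq-a-4\nu$.

At a split place, $z-z(P)$ is a local parameter and $z^5-z$ is a unit. Thus $\partial$ lowers the valuation by at most one, and by exactly one when the valuation lies strictly between $0$ and $p$. If $v_P(f)\geq m$, it follows that $J_P^mf=0$. If $v\equiv v_P(f)<m\leq p$, it follows that $(\partial^vf)(P)\neq0$.
\done

\subsection{Proof of Lemma~\ref{lem:count}}
\label{app:count}

Monomials of weight $v$ correspond to partitions of $v$, with $V_j$ standing for a part of size $j+1$. The degree is the number of parts. We use two classical facts.
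\begin{itemize}
\item The number of partitions of $v$ is asymptotic to $e^{\pi\sqrt{2v/3}}/[4\sqrt3v]$ \cite{HR18}.
\item For each $\eta>0$, the fraction of partitions of $v$ with more than $[1+\eta]\sqrt{6v}\ln v/[2\pi]$ parts tends to zero \cite{EL41}.
\end{itemize}
By the second fact, $[1-o(1)]\Pi(W)$ monomials have weight at most $W$ and degree at most $M$. Clearly $\eta\Gamma\geq1$ for large $W$. It remains to prove \eqref{eq:count}.

Summing the first fact shows that, for $v\geq1$, $\Pi(v)$ lies between two positive constant multiples of $v^{-1/2}e^{\pi\sqrt{2v/3}}$. Put $\lambda\equiv\pi/\sqrt{6W}$. By the concavity of the square root, there is an absolute constant $C$ such that
\begin{equation}
  \Pi(W+a)\leq Ce^{\lambda a}\,\Pi(W)
  \quad\text{for all }a\geq0.
  \label{eq:shift}
\end{equation}
The definition of $\Gamma$ gives $e^{\lambda\Gamma}=\sqrt W$.

Put $\tau\equiv\lceil\sqrt W\rceil$. We multiply each monomial counted by $\Pi_s(W+a)$ by each of the $\tau^s$ monomials $V_0^{c_0}\cdots V_{s-1}^{c_{s-1}}$ with $0\leq c_j<\tau$. The products are distinct and have weight at most $W+a+s^2\tau$. Since $\lambda\tau\leq3$, \eqref{eq:shift} yields
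\[
  \Pi_s(W+a)\leq\tau^{-s}\,\Pi(W+a+s^2\tau)\leq Ce^{3s^2}W^{-s/2}e^{\lambda a}\,\Pi(W).
\]
For $a<m_r$, we have $e^{\lambda a}\leq W^{[s-r-\eta]/2}$. For large $W$, we also have $M+1\leq\sqrt W\ln W$. Hence each term of \eqref{eq:count} is at most
\[
  \Delta Ce^{3s^2}[\ln W]^s\,W^{r/2}\,W^{-s/2}\,W^{[s-r-\eta]/2}\,\Pi(W)
  =\Delta Ce^{3s^2}[\ln W]^sW^{-\eta/2}\,\Pi(W).
\]
There are at most $s^2\Gamma$ terms, and $[\ln W]^sW^{-\eta/2}\to0$. This proves \eqref{eq:count}.
\done

\subsection{Proof of Lemma~\ref{lem:interpolation}}
\label{app:interpolation}

Put $b\equiv\lceil\eta\Gamma n\rceil+2\nu$. We look for $Q$ as a combination of the monomials of weight at most $W$ and degree at most $M$, with coefficients in $\cL(b)$. Only $V_0,\ldots,V_{W-1}$ occur in these monomials. Since $\dim\cL(b)\geq b+1-g>\eta\Gamma n$, Lemma~\ref{lem:count} shows that there are more than $n\eta\Gamma\,\Pi(W)/2$ unknowns over $\F_q$.

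First, we describe the conditions on $Q$. For $1\leq i\leq n$ and $a\geq0$, evaluate the coefficients of $\partial^aQ$ at $P_i$. The result is a polynomial over $\F_q$ of degree at most $M$ and weight at most $W+a$. We write it as
\begin{equation}
  \sum_{\mu}G_{i,a,\mu}(V_0,\ldots,V_{s-1})\,\mu,
  \label{eq:expand}
\end{equation}
where $\mu$ runs over the $\Pi_s(W+a)$ monomials in $V_s,V_{s+1},\ldots$ of weight at most $W+a$. Each $G_{i,a,\mu}$ has degree at most $M$ and depends $\F_q$-linearly on $Q$. For all $i$, all $r<s$, all $a<m_r$, and all $\mu$, we require
\begin{equation}
  G_{i,a,\mu}(x)=0\quad\text{for every }x\in\X\text{ with }d_i(x)\leq r.
  \label{eq:condition}
\end{equation}
Because $d_i$ is $\Delta$-algebraic, \eqref{eq:condition} has rank at most $\Delta[M+1]^r$ for each $(i,r,a,\mu)$. By \eqref{eq:count}, the whole homogeneous system has rank at most $n\eta\Gamma\,\Pi(W)/2$. It therefore has a nonzero solution $Q$. The system has $O(n)$ unknowns and equations, so $Q$ is found efficiently.

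Next, let $f\in\cL(k)$ satisfy \eqref{eq:cost}, and put $r_i\equiv d_i(J^s_{P_i}f)$. The value of $\partial^a(Q[f])$ at $P_i$ is obtained by substituting $V_j=(\partial^jf)(P_i)$ in \eqref{eq:expand}. By \eqref{eq:condition}, it is zero for every $a<m_{r_i}$. Since $m_{r_i}\leq s\Gamma\leq p$, Lemma~\ref{lem:derivation} shows that $Q[f]$ vanishes at $P_i$ to order at least $m_{r_i}$. Using $\eta\Gamma\geq1$, we find that the total order is at least
\begin{equation}
  \sum_{i=1}^n\bigl[[s-r_i-\eta]\Gamma-1\bigr]\geq\Gamma[sn-t]-2\eta\Gamma n.
  \label{eq:zeros}
\end{equation}

Finally, $\partial^jf\in\cL(k+4\nu j)$, and so $Q[f]\in\cL(b+Mk+4\nu W)$. We have $Mk\leq\Gamma k+s\eta\Gamma n$. By \eqref{eq:nu}, we also have $1+2\nu+4\nu W\leq n\leq\eta\Gamma n$. Since $\e/2=[s+5]\eta$, it follows that
\[
  b+Mk+4\nu W\leq\Gamma k+[s+2]\eta\Gamma n\leq\Gamma[sn-t]-3\eta\Gamma n.
\]
This is smaller than the bound in \eqref{eq:zeros}. A nonzero function has as many zeros as poles, so $Q[f]=0$.
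\done

\subsection{Proof of Lemma~\ref{lem:probe}}
\label{app:probe}

First, we divide the solutions into at most $M$ classes. Put $Q_0\equiv Q$. As long as $Q_i$ involves an indeterminate, let $Q_{i+1}$ be its partial derivative with respect to the indeterminate of largest index that occurs in it. Since $M<p$, each $Q_{i+1}$ is nonzero. After at most $M$ steps we reach a nonzero element of $R$. Hence every solution $f$ has an index $i$ with
\begin{equation}
  Q_i[f]=0,\qquad Q_{i+1}[f]\neq0.
  \label{eq:class}
\end{equation}
We fix $i$, let $V_\omega$ be the last indeterminate in $Q_i$, and put $S\equiv Q_{i+1}$. Then $\omega<W\leq N$.

Next, we express all derivatives of $f$ in terms of the first $\omega+1$. Induction on $a\geq1$ gives
\[
  \partial^aQ_i=S\,V_{\omega+a}+G_a,
  \qquad
  G_a\in R[V_0,\ldots,V_{\omega+a-1}],
  \qquad
  \deg G_a\leq M.
\]
For $f$ satisfying \eqref{eq:class}, we thus have $\partial^{\omega+a}f=-G_a[f]/S[f]$. It follows that there are polynomials $\Phi,\Phi_0,\ldots,\Phi_{N-1}\in R[V_0,\ldots,V_\omega]$, independent of $f$ and of degree at most $e\equiv[2M]^N$, such that
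\begin{equation}
  \Phi[f]\neq0,\qquad\partial^jf=\frac{\Phi_j[f]}{\Phi[f]}\quad(0\leq j<N).
  \label{eq:rational}
\end{equation}
To see this, start with $\Phi=1$ and $\Phi_j=V_j$ for $j\leq\omega$. To pass to the index $\omega+a$, define
\[
  \Phi_{\omega+a}\equiv-\Phi^MG_a(\Phi_0/\Phi,\ldots,\Phi_{\omega+a-1}/\Phi),
\]
and then multiply $\Phi$ and the earlier $\Phi_j$ by $S\Phi^{M-1}$. Each of these fewer than $N$ steps multiplies the degree bound by at most $2M$.

Put $B\equiv N[q-1]$. Let $I$ be the set of vectors $\beta$ of $N$ nonnegative integers with sum $|\beta|\leq B$. For $\beta\in I$, the polynomial $\Phi^{B-|\beta|}\prod_j\Phi_j^{\beta_j}$ has degree at most $eB$ in at most $W$ indeterminates. Form the matrix whose $\beta$-th row lists the coefficients of this polynomial, and let $U\subset K^I$ be its column space. Then
\[
  \dim_KU\leq[eB+1]^W\leq[eNq]^W.
\]
By \eqref{eq:rational}, every $f$ satisfying \eqref{eq:class} has
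\begin{equation}
  \Bigl(\prod_{j=0}^{N-1}(\partial^jf)^{\beta_j}\Bigr)_{\beta\in I}\in U.
  \label{eq:veronese}
\end{equation}

We now pass to the place $P$. The function $\Phi[f]$ may vanish there, so we reduce the space $U$ rather than the identities \eqref{eq:rational}. Let $\cO$ be the valuation ring of $P$. Take a matrix whose columns are a basis of $U$, choose a maximal square submatrix whose determinant has the least valuation at $P$, and multiply on the right by its inverse. By Cramer's rule, the new basis has entries in $\cO$, and it contains an identity submatrix. Hence it generates $U\cap\cO^I$ over $\cO$. Its values at $P$ span a space $\overline U\subset\F_q^I$ of dimension $\dim_KU$. The vector in \eqref{eq:veronese} lies in $U\cap\cO^I$, so $J_P^Nf$ belongs to
\[
  \T^{(i)}\equiv\bigl\{\xi\in\F_q^N: (\xi^\beta)_{\beta\in I}\in\overline U\bigr\}.
\]
The vectors $(\xi^\beta)_{\beta\in I}$, $\xi\in\F_q^N$, are linearly independent, because the indicator function of any point of $\F_q^N$ is a polynomial of degree $B$. Therefore $|\T^{(i)}|\leq\dim\overline U\leq[eNq]^W$.

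Finally, we put $\T\equiv\bigcup_i\T^{(i)}$. The choice of $p_0$ gives $|\T|\leq M[eN]^Wq^W\leq q^{W+1}$. The sizes of all the matrices above are independent of $n$. Computing $\T$ thus takes a bounded number of field operations, valuations, and evaluations on functions of degree $O(n)$, followed by a test of the $q^N$ points $\xi$.
\done

\end{document}
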